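\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

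\begin{document}

\title[Free independence and half-sided modular inclusions]{Free independence and half-sided modular \\ inclusions of type III factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factors with separable predual that carry an ergodic half-sided modular inclusion with nontrivial relative commutant. These are the half-line algebras of chiral theories with a unique vacuum and at least one nontrivial local observable. We show that they are exactly the factors that tensorially absorb the Araki--Woods factor $R_\infty$. We also show that a factor with a proper half-sided modular inclusion always has one that is ergodic and has trivial relative commutant. It follows that every von Neumann algebra with separable predual embeds with expectation into a full factor with an ergodic half-sided modular inclusion, so that such factors need not have the QWEP. The proofs rest on a Baire category argument, on the free independence theorem of Houdayer--Isono \cite{HI14} and on the recent solution of Connes' bicentralizer problem.
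\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M$ be a von Neumann algebra with a faithful normal state $\varphi$. Following Wiesbrock \cite{Wi93}, an inclusion $N \subset M$ is \emph{half-sided modular} with respect to $\varphi$ if the GNS vector $\xi_\varphi$ is cyclic for $N$ and
$$\sigma_t^\varphi(N) \subset N \quad \text{for all } t \leq 0.$$
We call it \emph{proper} if $N \neq M$, \emph{ergodic} if $\bigcap_{t \in \R} \sigma_t^\varphi(N) = \C 1$, and \emph{singular} if $N' \cap M = \C 1$. By the theorems of Borchers and Wiesbrock \cite{Bo92, Wi93, AZ04}, such an inclusion is the same thing as a group of translations with positive energy that fixes $\xi_\varphi$ and moves $M$ into itself in one direction. In quantum field theory, $M$ is the algebra of a half-line or of a wedge, and $N' \cap M$ consists of the observables localized between the edges of $M$ and $N$. Ergodicity is the axiom of uniqueness of the vacuum.

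It is classical that an ergodic inclusion forces $M$ to be $\C$ or a factor of type ${\rm III_1}$ \cite{Dr75, Lo79, Wi93}. Under phase space conditions \cite{BDF87}, or in the presence of diffeomorphism covariance \cite{MTW16}, one always finds the injective type ${\rm III_1}$ factor $R_\infty$. Longo--Tanimoto--Ueda \cite{LTU17} used free products to obtain singular examples, in which $M$ is not injective. Further singular examples come from deformations of conformal nets \cite{LS21} and from twisted Araki--Woods algebras \cite{CL22}. In each of these works the translations are built first, and $M$ is whichever factor results from the construction.

Here we fix the factor and ask whether it carries such an inclusion. Our first theorem gives the complete answer when a local observable is required.

\begin{letterthm}\label{thmA}
Let $M$ be any factor with separable predual. The following conditions are equivalent.
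\begin{enumerate}
\item[(i)] $M \cong M \ovt R_\infty$.
\item[(ii)] There is an ergodic half-sided modular inclusion $N \subset M$ with $N' \cap M \neq \C 1$.
\item[(iii)] There is a half-sided modular inclusion $N \subset M$ with $N' \cap M \neq \C 1$.
\end{enumerate}
\end{letterthm}

The main implication is (i) $\Rightarrow$ (ii). Let $B$ be an arbitrary factor, for instance a ${\rm II_1}$ factor with property (T). A half-sided modular inclusion $N_0 \subset R_\infty$ gives a half-sided modular inclusion $B \ovt N_0 \subset B \ovt R_\infty$. Its translations fix $B$ pointwise, so its space of vacua contains $\rL^2(B)$. We have to remove this degeneracy without changing the factor. Our second theorem says that this can always be done.

\begin{letterthm}\label{thmB}
Let $M \neq \C$ be any factor with separable predual. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $M$ has a proper half-sided modular inclusion.
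\item[(ii)] $M$ has an ergodic half-sided modular inclusion.
\item[(iii)] $M$ has a half-sided modular inclusion that is both ergodic and singular.
\end{enumerate}
\end{letterthm}

More precisely, the proper half-sided modular inclusions of $M$ form a Polish space in which the ergodic ones are generic (see Theorem \ref{generic}). Condition (i) is inherited by tensor products with arbitrary factors and by free products with arbitrary von Neumann algebras. This yields the following consequence.

\begin{lettercor}\label{corC}
Let $M$ be any factor with separable predual that has a proper half-sided modular inclusion with respect to a state $\varphi$. Let $B \neq \C$ be any von Neumann algebra with separable predual and $\psi$ any faithful normal state on $B$.
\begin{enumerate}
\item If $B$ is a factor, then $B \ovt M$ has an ergodic half-sided modular inclusion.
\item The free product $(B, \psi) \ast (M, \varphi)$ is a full factor with an ergodic half-sided modular inclusion.
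\end{enumerate}
In particular, there are ergodic half-sided modular inclusions, both singular and non-singular, of factors that fail Kirchberg's {\rm QWEP}.
\end{lettercor}

Let us describe the proof that ergodicity is generic, which occupies Section \ref{perturbation}. Write $F \subset M$ for the algebra of elements fixed by the translations.

The \textbf{first part} (Lemmas \ref{polish} and \ref{algebraQ}) produces small perturbations. The modular group dilates the translations, so it turns almost $\varphi$-central unitaries into unitaries that are also almost translation invariant. Conjugation by such a unitary preserves positivity of the energy exactly, and it moves the state and the translations only slightly. On the other hand, the projection onto the space of vacua is upper semicontinuous in the translations, and hence continuous at a generic point.

The \textbf{second part} (Lemma \ref{outside} and Proposition \ref{key}) shows that $F = \C 1$ at a point of continuity. This is where we use the theorem of Houdayer--Isono \cite{HI14}, the type ${\rm III}$ version of Popa's free independence theorem \cite{Po95}. It now applies to every type ${\rm III_1}$ factor with separable predual, because Connes' bicentralizer problem has been solved \cite{HM26, OA26, Zh26}.

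The combination of semicontinuity with perturbations by almost central unitaries is inspired by the work of Marrakchi--Vaes \cite{MV23} on generic ergodic states. Passing from approximate eigenvectors of the modular operator to uniformly bounded elements, as we do in Lemma \ref{outside}, is a recurrent theme in the work on the bicentralizer problem (see \cite{Ha85, OA26}). The implication (iii) $\Rightarrow$ (i) of Theorem \ref{thmA} follows the classical idea that dilations turn local observables into central sequences.

Two questions are left open. We do not describe all the factors that satisfy the conditions of Theorem \ref{thmB} without absorbing $R_\infty$. We also do not decide whether $M$ must be injective when $\xi_\varphi$ is cyclic for $N' \cap M$, which is the case of M\"obius covariant nets \cite{GLW98}.

\section{Preliminaries}\label{preliminaries}

\subsection*{Background on modular theory}

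Apart from ultraproducts and their subalgebras, all von Neumann algebras have separable predual. We represent $M$ in standard form on $H = \rL^2(M)$, with modular conjugation $J$, and we write $\eta x = J x^* J \eta$ for $\eta \in H$ and $x \in M$. A faithful normal state $\varphi$ is implemented by a vector $\xi_\varphi$ in the positive cone. We put $\|x\|_\varphi = \|x \xi_\varphi\|$ and recall that $\Delta_\varphi^{1/2} x \xi_\varphi = \xi_\varphi x$.

For $f \in \rL^1(\R)$, put $\widehat f(s) = \int_\R f(t) e^{\ri t s} \rd t$ and $\sigma_f^\varphi(x) = \int_\R f(t) \sigma_t^\varphi(x) \rd t$. We denote by $\Sp_\varphi(x)$ the support of the spectral measure of $\log \Delta_\varphi$ at the vector $x \xi_\varphi$. We have $\sigma_f^\varphi(x) = 0$ if and only if $\widehat f$ vanishes on $\Sp_\varphi(x)$. Hence $\Sp_\varphi(x)$ only depends on the map $t \mapsto \sigma_t^\varphi(x)$.

For $0 < \lambda < 1$, let $R_\lambda$ be the Powers factor. Recall that $R_\lambda \ovt R_\mu \cong R_\infty$ when $\log \lambda / \log \mu$ is irrational \cite{AW68}. We need the following local criterion of Connes.

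\begin{thm}[{\cite{Co85}, see \cite[Theorem 4.32]{AH12}}]\label{connes}
Let $M$ be a type ${\rm III}$ factor and $0 < \lambda < 1$. Assume that for every $\varepsilon > 0$ and all faithful normal states $\psi_1, \dots, \psi_k$, there is a nonzero $x \in M$ such that
$$\|\xi_{\psi_j} x - \lambda^{1/2} x \xi_{\psi_j}\|^2 \leq \varepsilon \sum_{i = 1}^k \|x\|_{\psi_i}^2 \quad \text{for all } 1 \leq j \leq k.$$
Then $M \cong M \ovt R_\lambda$.
\end{thm}

\subsection*{Ultraproduct von Neumann algebras}

Fix a non-principal ultrafilter $\omega$ on $\N$. Let $\mathcal I_\omega \subset \ell^\infty(\N, M)$ consist of the sequences that tend to $0$ $\ast$-strongly along $\omega$. The ultraproduct $M^\omega$ is the quotient by $\mathcal I_\omega$ of the C$^*$-algebra of bounded sequences that multiply $\mathcal I_\omega$ into itself on both sides (see \cite{AH12}). It contains $M$ and carries the faithful normal state $\varphi^\omega((x_n)^\omega) = \lim_\omega \varphi(x_n)$. If $F \subset M$ is the range of a $\varphi$-preserving conditional expectation $\rE_F$, then $F^\omega \subset M^\omega$ is the range of the $\varphi^\omega$-preserving conditional expectation $\rE_{F^\omega} : (x_n)^\omega \mapsto (\rE_F(x_n))^\omega$.

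By \cite[Theorem 4.1 and Lemma 4.14]{AH12}, the maps $\sigma_t^{\varphi^\omega}$ and $\sigma_f^{\varphi^\omega}$ are computed entrywise. We record three standard consequences.

\begin{lem}\label{ultra}
Let $\varphi$ be a faithful normal state on $M$ and put $\xi = \xi_\varphi$.
\begin{enumerate}
\item If $x = (x_n)^\omega$ and $\Sp_{\varphi^\omega}(x) \subset [s - \delta, s + \delta]$, then
$$\lim_{n \to \omega} \|\xi x_n - e^{s/2} x_n \xi\| \leq e^{s/2}(e^{\delta/2} - 1) \|x\|_{\varphi^\omega}.$$
\item A bounded sequence $(x_n)_n$ in $M$ represents an element of the centralizer $(M^\omega)^{\varphi^\omega}$ if and only if $\lim_\omega \|x_n \xi - \xi x_n\| = 0$.
\item For any real sequence $(t_n)_n$, the map $(x_n)^\omega \mapsto (\sigma_{t_n}^\varphi(x_n))^\omega$ is an automorphism of $M^\omega$ that preserves $\varphi^\omega$. In particular, it commutes with $\sigma^{\varphi^\omega}$.
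\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\delta' > \delta$. Choose $f$ such that $\widehat f$ equals $1$ on $[s - \delta, s + \delta]$ and vanishes outside $[s - \delta', s + \delta']$. Then $(x_n - \sigma_f^\varphi(x_n))_n \in \mathcal I_\omega$, so the limit does not change when we replace $x_n$ by $\sigma_f^\varphi(x_n)$. The spectral theorem gives the inequality with $\delta'$ in place of $\delta$. Now let $\delta' \to \delta$.

(2) Necessity follows from (1). Conversely, the condition passes to $(x_n^*)_n$ by applying $J$. For every bounded sequence $(b_n)_n$, it implies $\|b_n x_n \xi\| \leq \|x_n\|_\infty \|b_n \xi\| + o(1)$, and likewise for $x_n^*$. So $(x_n)_n$ multiplies $\mathcal I_\omega$ into itself. The condition also implies $\varphi(b_n x_n) - \varphi(x_n b_n) \to 0$.

(3) Each $\sigma_{t_n}^\varphi$ preserves $\varphi$, so this sequence of automorphisms maps $\mathcal I_\omega$ onto itself.
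\end{proof}

\subsection*{Free independence}

We use the main result of \cite{HI14} in the following form. We refer to \cite{HM25} for the exact relation between free independence and the bicentralizer.

\begin{thm}\label{free}
Let $M$ be a type ${\rm III_1}$ factor and $\varphi$ any faithful normal state on $M$. Then $(M^\omega)^{\varphi^\omega}$ is a factor. It contains Haar unitaries $u_1, u_2, \dots$ such that $M, \{u_1\}'', \{u_2\}'', \dots$ are $\ast$-free with respect to $\varphi^\omega$.
\end{thm}

\begin{proof}
Put $\cC = (M^\omega)^{\varphi^\omega}$. Every type ${\rm III_1}$ factor with separable predual has trivial bicentralizer \cite{HM26, OA26, Zh26}. By \cite[Theorem 3.1]{Ha85}, there is therefore a faithful normal state $\psi$ with $(M^\psi)' \cap M = \C 1$. By \cite[Theorem 4.20]{AH12}, there is $w \in \mathcal U(M^\omega)$ with $\psi^\omega = \varphi^\omega \circ \Ad(w)$. We apply \cite[Theorem A]{HI14} to $\psi$ and transport the conclusion by $\Ad(w)$. This gives the following statement: for any two $\sigma^{\varphi^\omega}$-invariant von Neumann subalgebras $P_1, P_2 \subset M^\omega$ with separable predual, there is $v \in \mathcal U(\cC)$ such that $P_1$ and $v P_2 v^*$ are $\ast$-free.

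In particular, a central projection of $\cC$ is free from itself, so it is $0$ or $1$. Since $\cC$ contains the ${\rm II_1}$ factor $w M^\psi w^*$, it contains a Haar unitary $u$. We define $u_{k + 1} = v u v^*$ recursively, where $v$ is obtained from $P_1 = M \vee \{u_1, \dots, u_k\}''$ and $P_2 = \{u\}''$.
\end{proof}

We also use Voiculescu's inequality (\cite{Vo86}, see \cite[Proposition 7.1]{Ju05}). If $a_1, \dots, a_n$ are self-adjoint, free and centered with respect to a faithful state $\varphi$, then
\begin{equation}\label{voiculescu}
\Big\| \sum_{i = 1}^n a_i \Big\|_\infty \leq \max_i \|a_i\|_\infty + 2 \Big( \sum_{i = 1}^n \varphi(a_i^2) \Big)^{1/2}.
\end{equation}

\subsection*{Half-sided modular inclusions}

\begin{df}
A \emph{half-sided translation} of $M$ is a pair $(\varphi, U)$, where $\varphi$ is a faithful normal state and $U(a) = e^{\ri a P}$ is a strongly continuous one-parameter unitary group on $H$, such that
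$$P \geq 0, \qquad P \xi_\varphi = 0, \qquad U(a) M U(a)^* \subset M \quad \text{for all } a \geq 0.$$
For $a \geq 0$, we denote by $\theta_a$ the $\varphi$-preserving endomorphism $\Ad(U(a))$ of $M$.
\end{df}

\begin{thm}[\cite{Bo92, Wi93, AZ04}]\label{BW}
Every half-sided translation $(\varphi, U)$ satisfies
$$\Delta_\varphi^{\ri t} U(a) \Delta_\varphi^{-\ri t} = U(e^{-2 \pi t} a) \quad \text{and} \quad J U(a) J = U(-a) \quad \text{for all } a, t \in \R,$$
and the inclusion $\theta_1(M) \subset M$ is half-sided modular with respect to $\varphi$. Every half-sided modular inclusion with respect to $\varphi$ arises in this way from a unique $U$.
\end{thm}

We call $(\varphi, U)$ proper, ergodic or singular when the inclusion $\theta_1(M) \subset M$ has that property. Observe that $\sigma_t^\varphi(\theta_1(M)) = \theta_{e^{-2 \pi t}}(M)$. The facts in the next lemma go back to \cite{Dr75, Lo79, Wi93}. They are often stated for a unique vacuum, so we include proofs.

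\begin{lem}\label{basic}
Let $(\varphi, U)$ be a half-sided translation of $M$ and put $\xi = \xi_\varphi$. Let $e$ be the projection onto $\ker P$ and put $F = M \cap U(\R)'$.
\begin{enumerate}
\item There is a $\varphi$-preserving conditional expectation $\rE_F : M \to F$, and $\rE_F(x) \xi = e x \xi$ for all $x \in M$. Moreover, $F = \bigcap_{a \geq 0} \theta_a(M)$. Thus $(\varphi, U)$ is proper if and only if $e \neq 1$, and it is ergodic if and only if $eH = \C \xi$.
\item On every nonzero subspace of $(1 - e) H$ that reduces $U$ and $\Delta_\varphi$, the spectral measure class of $\log \Delta_\varphi$ is the Lebesgue class of $\R$.
\item If $M$ is a factor and $(\varphi, U)$ is proper, then $M$ is of type ${\rm III_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem \ref{BW}, $F$ is globally $\sigma^\varphi$-invariant, so $\rE_F$ exists by Takesaki's theorem. Let $x \in M$ and let $y$ be a weak limit point of $\frac1T \int_0^T \theta_a(x) \rd a$ as $T \to \infty$. Then $y \xi = e x \xi$. Since $\xi$ is separating, we get $y \in F$. Hence $eH = \overline{F \xi}$.

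Clearly $F \subset \bigcap_a \theta_a(M)$. Conversely, let $x \in \bigcap_a \theta_a(M)$ and $x' \in M'$ be self-adjoint. Then $U(a) x U(a)^* \in M$ for every $a \in \R$, so the function $a \mapsto \langle U(a) x \xi, x' \xi \rangle$ is real. It is also the Fourier transform of a complex measure on $[0, \infty)$, so it is constant. Hence $x \xi \in eH$ and $x \in F$. Finally, $\theta_1(M) = M$ holds if and only if $\bigcap_a \theta_a(M) = M$.

(2) On $(1 - e)H$ we have $\Delta_\varphi^{\ri t} P^{\ri s} \Delta_\varphi^{-\ri t} = e^{-2 \pi \ri s t} P^{\ri s}$. Apply the Stone--von Neumann theorem.

(3) By \cite{Co73}, it suffices to show that $\log \Delta_\varphi$ has spectrum $\R$ on $p JpJ H$ for every nonzero projection $p \in M^\varphi$. By (2), we have $p \in F$. Hence $p JpJ$ commutes with $U$ and $\Delta_\varphi$, and by (2) it remains to exclude the case $p JpJ \leq e$. In that case $pMp \subset F$. So the restriction of $U(1)$ to $JpJ H$ commutes with $J pMp J$, which is the commutant of $M$ on this space. Since $M$ is a factor, it acts faithfully on $JpJ H$. It follows that $\theta_1$ is an inner automorphism, which contradicts properness.
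\end{proof}

Half-sided translations $(\varphi_i, U_i)$ of $M_i$, $i \in \{1, 2\}$, give a half-sided translation $(\varphi_1 \otimes \varphi_2, U_1 \otimes U_2)$ of $M_1 \ovt M_2$. As both generators are positive, the space of invariant vectors is $\ker P_1 \otimes \ker P_2$. So tensor products preserve ergodicity.

We need only one example. The half-line algebra of the ${\rm U}(1)$-current net is isomorphic to $R_\infty$. With the vacuum state and the translations of the net, it gives an ergodic half-sided translation that is not singular (see e.g.\ \cite{GLW98}).

\section{Perturbations of half-sided translations}\label{perturbation}

\begin{nota}
In this section, $M$ is a factor. We denote by $\cT(M)$ the set of its proper half-sided translations $(\varphi, U)$. We give $\cT(M)$ the topology of norm convergence of $\varphi$ and of strong convergence of $U(a)$, uniformly for $a$ in compact sets. The group $\mathcal U(M)$ acts on $\cT(M)$ by the homeomorphisms
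$$v \cdot (\varphi, U) = (\varphi \circ \Ad(v^*), V U V^*), \quad \text{where } V = v JvJ.$$
The state $\varphi \circ \Ad(v^*)$ is implemented by the vector $V \xi_\varphi$, and the new inclusion is $v \theta_1(M) v^* \subset M$. We write $e_U$ for the projection onto the $U$-invariant vectors.
\end{nota}

\begin{lem}\label{polish}
The space $\cT(M)$ is Polish, and its singular elements form a $G_\delta$ subset. For every closed subset $X \subset \cT(M)$, the map $(\varphi, U) \mapsto e_U$ on $X$ is strongly continuous at every point of a dense $G_\delta$ subset of $X$.
\end{lem}

\begin{proof}
The faithful normal states form a Polish space, since they correspond to the cyclic unit vectors in the positive cone. The strongly continuous one-parameter unitary groups on $H$ form a Polish space as well. The three conditions that define a half-sided translation are closed. For $P \geq 0$, this is because it means that $\int_\R f(a) U(a) \rd a = 0$ whenever $\widehat f$ vanishes on $[0, \infty)$. Properness means that $U$ is nontrivial, which is an open condition. So $\cT(M)$ is Polish.

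Let $\rho \in M_\ast$ satisfy $\rho(1) = 0$, and put
$$g_\rho(\varphi, U) = \max \{ |\rho(x)| : x \in \Ball(\theta_1(M)' \cap M) \}.$$
Suppose that $U_n(1) \to U(1)$ strongly, and that $x_n \in \Ball(M)$ commutes with $U_n(1) M U_n(1)^*$ for every $n$. Then every weak limit point of $(x_n)_n$ commutes with $U(1) M U(1)^*$. Hence $g_\rho$ is upper semicontinuous. The singular elements are the common zeros of the functions $g_\rho$, with $\rho$ in a countable dense set. So they form a $G_\delta$ set.

For $\eta \in H$, the mean ergodic theorem gives $\|e_U \eta\| = \inf_{T > 0} \| \frac1T \int_0^T U(a) \eta \rd a \|$. This function of $U$ is upper semicontinuous, so its restriction to $X$ is continuous at every point of a dense $G_\delta$ set. Intersect these sets over a countable dense set of vectors $\eta$. At a point of the intersection, $e_U$ is weakly continuous. Since it takes values in projections, it is strongly continuous there.
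\end{proof}

Until the end of the proof of Proposition \ref{key}, we fix $(\varphi, U) \in \cT(M)$ and use the notation $\xi$, $e$, $F$ of Lemma \ref{basic}. Recall that $M$ is of type ${\rm III_1}$. Put
$$\cC = (M^\omega)^{\varphi^\omega} \quad \text{and} \quad \cD = \cC \cap F^\omega.$$
For $x \in M$, put
$$|x|_U = \sup_{|a| \leq 1} \|(U(a) - 1) x \xi\| = \sup_{0 \leq a \leq 1} \|\theta_a(x) - x\|_\varphi.$$
Since $|x|_U \leq 2 \|x\|_\varphi$, the following set is well defined:
$$\cQ = \Big\{ (x_n)^\omega \in \cC : \lim_{n \to \omega} |x_n|_U = 0 \Big\}.$$
Our perturbations will come from the unitaries of $\cQ$.

\begin{lem}\label{algebraQ}
The following assertions hold.
\begin{enumerate}
\item $\cQ$ is a von Neumann algebra and $\cD \subset \cQ \subset \cC$.
\item For every countable subset $S \subset \cC$, there is a real sequence $(t_n)_n$ such that the automorphism $\beta : (x_n)^\omega \mapsto (\sigma_{t_n}^\varphi(x_n))^\omega$ satisfies $\beta(S) \subset \cQ$.
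\item If $v_n \in \mathcal U(M)$ and $(v_n)^\omega \in \cQ$, then $\lim_\omega v_n \cdot (\varphi, U) = (\varphi, U)$ in $\cT(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It is clear that $\cQ$ is a $\|\cdot\|_{\varphi^\omega}$-closed linear subspace of $\cC$ that contains $\cD$. For $x, y \in M$, we claim that
\begin{align*}
|x^*|_U &\leq |x|_U + 2 \|x \xi - \xi x\|, \\
|xy|_U &\leq \|x\|_\infty |y|_U + \|y\|_\infty |x|_U + 2 \|x\|_\infty \|y \xi - \xi y\|.
\end{align*}
The first inequality follows from $x^* \xi = J(\xi x)$ and $J U(a) J = U(-a)$. For the second, write
$$(\theta_a(xy) - xy) \xi = \theta_a(x) (\theta_a(y) - y) \xi + (\theta_a(x) - x) \xi y + (\theta_a(x) - x)(y \xi - \xi y).$$
By Lemma \ref{ultra}(2), these inequalities show that $\cQ$ is a $\ast$-algebra.

(2) By Theorem \ref{BW}, for every $x \in M$ we have
$$|\sigma_t^\varphi(x)|_U = \sup_{|a| \leq e^{2 \pi t}} \|(U(a) - 1) x \xi\| \to 0 \quad \text{as } t \to -\infty.$$
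Write $S = \{(x_n^j)^\omega : j \geq 1\}$ and choose $t_n$ such that $|\sigma_{t_n}^\varphi(x_n^j)|_U \leq 1/n$ for all $j \leq n$. By Lemma \ref{ultra}(3), $\beta$ preserves $\cC$. Hence $\beta(S) \subset \cQ$.

(3) Put $V_n = v_n J v_n J$ and $\xi_n = V_n \xi$. Then $\|\xi_n - \xi\| = \|v_n \xi - \xi v_n\| \to 0$ along $\omega$, so the states converge. For $0 \leq a \leq 1$, put $w_{n, a} = \theta_a(v_n) v_n^* \in \mathcal U(M)$. We have
$$\|w_{n, a} \xi - \xi\| = \|v_n^* - \theta_a(v_n^*)\|_\varphi \leq |v_n^*|_U \to 0.$$
Since $\xi$ is cyclic for $M'$, it follows that $w_{n, a} \to 1$ and $w_{n, a}^* \to 1$ strongly, uniformly in $a \in [0, 1]$. For every $x \in M$, we have
$$V_n U(a) V_n^* \, x \xi_n = V_n \theta_a(v_n^* x v_n) \xi = w_{n, a}^* \theta_a(x) w_{n, a} \xi_n.$$
The set $\{\theta_a(x) \xi : 0 \leq a \leq 1\}$ is compact. Hence the right-hand side converges to $U(a) x \xi$, uniformly in $a \in [0, 1]$. So $V_n U(a) V_n^* \to U(a)$ strongly, uniformly on $[0, 1]$, and then uniformly on compact sets by the group law.
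\end{proof}

On $(1 - e)H$, the modular operator has approximately invariant vectors. Using free independence, we now replace them by a uniformly bounded sequence in $M$.

\begin{lem}\label{outside}
We have $\cD \neq \cC$.
\end{lem}

\begin{proof}
Assume that $\cC \subset F^\omega$, and let $0 < \delta < 1$. Choose $f \in \rL^1(\R)$ such that $\widehat f$ is nonzero and supported in $[-\delta, \delta]$. By Lemma \ref{basic}(2), the map $\sigma_f^\varphi$ does not vanish on $\ker \rE_F$. Taking a real or imaginary part and rescaling, we find a self-adjoint $x \in M$ with
$$\rE_F(x) = 0, \qquad \|x\|_\varphi = 1, \qquad \Sp_\varphi(x) \subset [-\delta, \delta].$$
Choose an integer $m \geq \|x\|_\infty^2$ and unitaries $u_1, \dots, u_m \in \cC$ as in Theorem \ref{free}. Put
$$y = \frac{1}{\sqrt m} \sum_{i = 1}^m u_i x u_i^* \in M^\omega.$$
The elements $u_i x u_i^*$ are free, centered and of variance $1$. Hence $\|y\|_{\varphi^\omega} = 1$, and $\|y\|_\infty \leq 3$ by \eqref{voiculescu}. Since $u_i \in \cC$, we have $\Sp_{\varphi^\omega}(y) \subset [-\delta, \delta]$. Since $u_i \in F^\omega$, we have $\rE_{F^\omega}(y) = 0$.

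Represent $y$ by a sequence bounded by $3$. By Lemma \ref{ultra}(1), some entry $z_\delta \in M$ of this sequence satisfies
$$\|z_\delta\|_\infty \leq 3, \qquad \|z_\delta \xi - \xi z_\delta\| \leq \delta, \qquad \|z_\delta - \rE_F(z_\delta)\|_\varphi \geq 1/2.$$
By Lemma \ref{ultra}(2), the sequence $(z_{1/n})_{n \geq 2}$ represents an element of $\cC$. This element does not belong to $F^\omega$, a contradiction.
\end{proof}

The next proposition is the heart of the argument.

\begin{prop}\label{key}
Assume that $\lim_\omega V_n e V_n^* = e$ strongly for every sequence of unitaries $v_n \in M$ with $(v_n)^\omega \in \cQ$, where $V_n = v_n J v_n J$. Then $F = \C 1$.
\end{prop}

\begin{proof}
Write $\rE = \rE_{F^\omega}$. Since $\rE$ commutes with $\sigma^{\varphi^\omega}$, it maps $\cC$ onto $\cD$. Put $\cC_0 = \cC \cap \ker \rE$ and $\cQ_0 = \cQ \cap \ker \rE$. These are self-adjoint $\cD$-bimodules, and we have $\cC = \cD + \cC_0$ and $\cQ = \cD + \cQ_0$.

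\smallskip
\textbf{Step 1:} \emph{$\cQ_0$ commutes with $F$.}

Let $x \in F$, let $h \in \cQ$ be self-adjoint and let $s \in \R$. Represent $h$ by self-adjoint elements $h_n \in M$. Put $v_n = e^{\ri s h_n}$ and $v = (v_n)^\omega = e^{\ri s h} \in \cQ$. We have $V_n^* x \xi = v_n^* x v_n V_n^* \xi$ and $V_n^* \xi \to \xi$. The assumption therefore gives
$$\|\rE(v^* x v)\|_{\varphi^\omega} = \lim_{n \to \omega} \|e V_n^* x \xi\| = \|e x \xi\| = \|x\|_\varphi = \|v^* x v\|_{\varphi^\omega}.$$
Hence $e^{-\ri s h} x e^{\ri s h} \in F^\omega$ for every $s \in \R$. Differentiating at $s = 0$, we get $[h, x] \in F^\omega$. By linearity, this holds for every $h \in \cQ$. When $h \in \cQ_0$, it gives $[h, x] = \rE([h, x]) = [\rE(h), x] = 0$.

\smallskip
\textbf{Step 2:} \emph{the left supports of the elements of $\cQ_0$ have supremum $1$.}

Let $z \in \cC$ be the supremum of the left supports of the elements of $\cC_0$. Since $\cC_0$ is self-adjoint, we have $zh = h = hz$ for all $h \in \cC_0$. Since $\cC_0$ is a $\cD$-bimodule, $z$ commutes with $\mathcal U(\cD)$. Thus $z$ is central in $\cC$. By Lemma \ref{outside}, $z \neq 0$, and by Theorem \ref{free}, $\cC$ is a factor. Hence $z = 1$.

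As $\cC$ is $\sigma$-finite, the left supports of the elements of some countable subset $S \subset \cC_0$ already have supremum $1$. Take $\beta$ as in Lemma \ref{algebraQ}(2). It commutes with $\rE$, because $\sigma^\varphi$ commutes with $\rE_F$. Hence $\beta(S) \subset \cQ_0$, and the claim follows.

\smallskip
\textbf{Step 3:} \emph{$\cQ$ commutes with $F$.}

Let $d \in \cD$ and $x \in F$. For every $h \in \cQ_0$, both $h$ and $dh$ commute with $x$ by Step 1, so $[d, x] h = 0$. By Step 2, we get $[d, x] = 0$. The claim follows since $\cQ = \cD + \cQ_0$.

\smallskip
\textbf{Step 4:} \emph{$F = \C 1$.}

Let $x$ belong to the centralizer $F^\varphi \subset \cC$, and let $y \in \cC$. Take $\beta$ as in Lemma \ref{algebraQ}(2) with $\beta(y) \in \cQ$. Since $\beta(x) = x$, Step 3 gives $\beta([x, y]) = [x, \beta(y)] = 0$. So $x$ is central in the factor $\cC$. This proves that $F^\varphi = \C 1$.

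A von Neumann algebra with a faithful normal state whose centralizer is trivial is either $\C$ or a type ${\rm III_1}$ factor (\cite{Lo79}, see \cite[Lemma 5.3]{AH12}). If $F$ were a type ${\rm III_1}$ factor, Theorem \ref{free} applied to $(F, \varphi|_F)$ would give a Haar unitary $u \in \cD$ that is $\ast$-free from $F$. By Step 3, $u$ commutes with $F$. Every $x \in F$ with $\varphi(x) = 0$ would then satisfy $\varphi(x^* x) = \varphi^\omega(x^* u x u^*) = 0$, which is absurd. Hence $F = \C 1$.
\end{proof}

\begin{thm}\label{generic}
Let $M$ be any factor with separable predual and $X \subset \cT(M)$ any closed $\mathcal U(M)$-invariant subset. Then the set of ergodic elements of $X$ contains a dense $G_\delta$ subset of $X$.
\end{thm}

\begin{proof}
By Lemma \ref{polish}, it suffices to show that every point $(\varphi, U) \in X$ at which $e_U$ is strongly continuous on $X$ is ergodic. Let $v_n \in \mathcal U(M)$ satisfy $(v_n)^\omega \in \cQ$. The points $v_n \cdot (\varphi, U)$ belong to $X$, and they converge to $(\varphi, U)$ along $\omega$ by Lemma \ref{algebraQ}(3). Hence $V_n e_U V_n^* = e_{V_n U V_n^*} \to e_U$ strongly. Proposition \ref{key} gives $F = \C 1$, so $(\varphi, U)$ is ergodic by Lemma \ref{basic}(1).
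\end{proof}

\section{Proofs of the main results}\label{proofs}

We need two more results, both concerning relative commutants.

\begin{prop}\label{absorption}
If a factor $M$ has a half-sided translation that is not singular, then $M \cong M \ovt R_\infty$.
\end{prop}

\begin{proof}
Let $(\varphi, U)$ be such a half-sided translation. It is proper, so $M$ is of type ${\rm III_1}$. Choose a self-adjoint non-scalar $x \in \theta_1(M)' \cap M$. Then $x \notin F$, since otherwise $x$ would be central in the factor $\theta_1(M)$. By Lemma \ref{basic}(2), the set $\Sp_\varphi(x)$ has positive Lebesgue measure. It is symmetric because $x = x^*$.

Put $\widetilde x = (\sigma_n^\varphi(x))^\omega \in M^\omega$. By Lemma \ref{ultra}(3), we have $\Sp_{\varphi^\omega}(\widetilde x) = \Sp_\varphi(x)$. The element $\sigma_n^\varphi(x)$ commutes with $\theta_a(M)$ whenever $a \geq e^{-2 \pi n}$. So $\widetilde x$ commutes with $\theta_a(M)$ for every $a > 0$. For each $b \in M$, we have $\theta_a(b) \to b$ strongly as $a \to 0$. Hence $\widetilde x \in M' \cap M^\omega$.

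Let $0 < \lambda < 1$ be such that $s = \log \lambda$ belongs to $\Sp_\varphi(x)$, and let $\delta > 0$. Choose $f$ such that $\widehat f(s) \neq 0$ and $\widehat f$ is supported in $[s - \delta, s + \delta]$. Then $y = \sigma_f^{\varphi^\omega}(\widetilde x)$ is a nonzero element of $M' \cap M^\omega$ with $\Sp_{\varphi^\omega}(y) \subset [s - \delta, s + \delta]$.

Let $\psi$ be any faithful normal state on $M$. The groups $\sigma^{\psi^\omega}$ and $\sigma^{\varphi^\omega}$ differ by the Connes cocycle $[D\psi : D\varphi]_t$, which lies in $M$. So they agree on $M' \cap M^\omega$, and $\Sp_{\psi^\omega}(y) = \Sp_{\varphi^\omega}(y)$. Write $y = (y_n)^\omega$. Lemma \ref{ultra}(1) gives
$$\lim_{n \to \omega} \|\xi_\psi y_n - \lambda^{1/2} y_n \xi_\psi\| \leq (e^{\delta/2} - 1) \lim_{n \to \omega} \|y_n\|_\psi,$$
and the last limit is positive. Since $\delta$ is arbitrary, the hypothesis of Theorem \ref{connes} is satisfied. Hence $M \cong M \ovt R_\lambda$.

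This holds for uncountably many $\lambda$. In particular, it holds for two values $\lambda, \mu$ such that $\log \lambda / \log \mu$ is irrational. Therefore $M \cong M \ovt R_\lambda \ovt R_\mu \cong M \ovt R_\infty$.
\end{proof}

\begin{prop}\label{singular}
The factor $R_\infty$ has a half-sided translation that is proper and singular.
\end{prop}

\begin{proof}
Let $(\varphi_0, U_0)$ be the half-sided translation of $M_0 = R_\infty$ given by the ${\rm U}(1)$-current net. Define recursively
$$M_{k + 1} = \mathbf M_2(\C) \otimes M_k \ovt M_k, \quad \varphi_{k + 1} = \operatorname{tr} \otimes \varphi_k \otimes \varphi_k, \quad U_{k + 1} = 1 \otimes U_k \otimes U_k,$$
where $\operatorname{tr}$ is the normalized trace. We embed $M_k$ into $M_{k + 1}$ by
$$x \mapsto e_{11} \otimes x \otimes 1 + e_{22} \otimes 1 \otimes x.$$
These embeddings preserve the states. They intertwine the modular groups and the endomorphisms $\theta_a$. The induced isometries between the GNS spaces therefore intertwine the groups $U_k$.

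Let $(M, \varphi)$ be the inductive limit von Neumann algebra. It is injective, the state $\varphi$ is faithful, and there are $\varphi$-preserving conditional expectations $\rE_k : M \to M_k$. The groups $U_k$ assemble into a group $U$ on $\rL^2(M)$, and $(\varphi, U)$ is a proper half-sided translation of $M$.

Let $y \in \theta_1(M)' \cap M$ satisfy $\varphi(y) = 0$, and put $y_k = \rE_k(y)$. The element $y_{k + 1}$ commutes with $\theta_1(M_{k + 1})$, which contains $\mathbf M_2(\C) \otimes 1 \otimes 1$. Hence $y_{k + 1} = 1 \otimes b$ for some $b \in M_k \ovt M_k$. Since $\varphi(y_k) = 0$, the elements $y_k \otimes 1$ and $1 \otimes y_k$ are orthogonal. We obtain
$$\|y_k\|_\varphi^2 = \varphi(y_k^* y_{k + 1}) = \frac12 (\varphi_k \otimes \varphi_k)\big( (y_k \otimes 1 + 1 \otimes y_k)^* b \big) \leq \frac{1}{\sqrt 2} \|y_k\|_\varphi \|y_{k + 1}\|_\varphi.$$
Iterating, we get $\|y_k\|_\varphi \leq 2^{-j/2} \|y\|_\varphi$ for all $j, k \geq 0$. So $y_k = 0$ for every $k$, and $y = 0$.

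This shows that $\theta_1(M)' \cap M = \C 1$. In particular, $M$ is a factor. It is of type ${\rm III_1}$ by Lemma \ref{basic}(3), and hence isomorphic to $R_\infty$ by \cite{Co85, Ha85}.
\end{proof}

\subsection*{Proof of Theorem \ref{thmB}}

By Theorem \ref{BW}, we may work with half-sided translations. The implication (iii) $\Rightarrow$ (ii) is trivial, and (ii) $\Rightarrow$ (i) holds because $M \neq \C$.

Assume (i). We first show that $\cT(M)$ contains a singular element. Take any element of $\cT(M)$. If it is not singular, then $M \cong M \ovt R_\infty$ by Proposition \ref{absorption}. In that case, let $N_0 \subset R_\infty$ be the inclusion given by Proposition \ref{singular}. Then $M \ovt N_0 \subset M \ovt R_\infty$ is a proper half-sided modular inclusion with respect to a product state. It is singular, since
$$(M \ovt N_0)' \cap (M \ovt R_\infty) = 1 \otimes (N_0' \cap R_\infty) = \C 1.$$

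Now let $X$ be the closure in $\cT(M)$ of the $\mathcal U(M)$-orbit of a singular element. All the points of this orbit are singular. By Lemma \ref{polish}, the singular elements therefore form a dense $G_\delta$ subset of $X$. By Theorem \ref{generic} and the Baire category theorem, some element of $X$ is both singular and ergodic. This proves (iii). \qed

\subsection*{Proof of Theorem \ref{thmA}}

The implication (ii) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (i) is Proposition \ref{absorption}.

Assume (i). Let $N_0 \subset R_\infty$ be the ergodic non-singular inclusion given by the ${\rm U}(1)$-current net. The inclusion $M \ovt N_0 \subset M \ovt R_\infty$ shows that $M$ has a proper half-sided modular inclusion. By Theorem \ref{thmB}, it has an ergodic one, say $N_1 \subset M$. Then $N_1 \ovt N_0 \subset M \ovt R_\infty$ is an ergodic half-sided modular inclusion. Its relative commutant contains $1 \otimes (N_0' \cap R_\infty) \neq \C 1$. Since $M \ovt R_\infty \cong M$, this proves (ii). \qed

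\subsection*{Proof of Corollary \ref{corC}}

Let $(\varphi, U)$ be a proper half-sided translation of $M$.

(1) The pair $(\psi \otimes \varphi, 1 \otimes U)$ is a proper half-sided translation of the factor $B \ovt M$. Apply Theorem \ref{thmB}.

(2) By Lemma \ref{basic}(3), $M$ is diffuse. Hence the free product is a full factor by \cite[Theorems 3.4 and 3.7]{Ue11}. Its standard Hilbert space is the direct sum of $\C$ and of the alternating tensor products of $\rL^2(B) \ominus \C \xi_\psi$ and $\rL^2(M) \ominus \C \xi_\varphi$. Let $\widetilde U(a)$ act trivially on $\C$ and on the tensor legs of the first kind, and by $U(a)$ on the legs of the second kind. Then $\widetilde U$ is nontrivial and has a positive generator. For $a \geq 0$, the map $\Ad(\widetilde U(a))$ restricts to the identity on $B$ and to $\theta_a$ on $M$. So $(\psi \ast \varphi, \widetilde U)$ is a proper half-sided translation, and Theorem \ref{thmB} applies.

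For the last assertion, take $M = R_\infty$ and let $B$ be a ${\rm II_1}$ factor with separable predual that fails the QWEP. Such a factor exists by \cite{JNVWY20, Ki92}. The QWEP passes to ranges of conditional expectations, so $B \ovt R_\infty$ fails it too. By Theorem \ref{thmA}, this factor has an ergodic non-singular half-sided modular inclusion. By Theorem \ref{thmB}, it also has an ergodic singular one. \qed

\end{document}
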